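\documentclass{amsart}

\usepackage{amssymb,amsmath,a4wide}
\usepackage[all]{xy}

\newenvironment{claim}[1]
    {\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
    {\normalfont\par\addvspace{\medskipamount}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wn}{\operatorname{wd}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\bs}{\backslash}

\title{Inversions and the braid groups of type $(de,e,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corran, Lee and Lee found positive homogeneous presentations for the complex
braid groups $B(de,e,r)$, $d,r\ge2$, and proved that they define quasi-Garside
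monoids. We give a short elementary proof of both results.
The presentation is read off from that of the braid group of type $\mathbf B_r$.
The quasi-Garside structure comes from an inversion formula for the length of a
monomial matrix. No cube condition has to be checked, and no Garside structure
is assumed known.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The groups $G(de,e,r)$ and their braid groups}

The complex reflection group $G(de,e,r)$ consists of the $r\times r$ monomial
matrices whose nonzero entries are $de$-th roots of unity and multiply to a
$d$-th root of unity. Remove its reflecting hyperplanes from $\C^r$ and pass to
the quotient by the group. The fundamental group of the resulting space is the
braid group $B(de,e,r)$. Finite presentations for these braid groups are due to
Brou\'e, Malle and Rouquier~\cite{BMR98}.

For $d=1$, Corran and Picantin~\cite{CP11} enlarged the generating set and
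obtained a Garside monoid. For $d\ge2$, Corran, Lee and Lee~\cite{CLL15} obtained
a quasi-Garside monoid on infinitely many generators. They derive their
presentation from that of~\cite{BMR98} by inductive calculations with words.
For cancellativity and the lattice property they use Dehornoy's theory of
complete presentations~\cite{Deh03}, and refer to~\cite{CP11} for the cube
condition on triples of generators. The Garside element is treated by further
calculations, starting from the Garside structure of type $\mathbf B_{r-1}$.

A second approach is due to Neaime~\cite{Nea19,Nea22}, who obtained these
structures, among others, from intervals in groups of monomial matrices.
His analysis of the intervals rests on geodesic normal forms for the matrices.

\subsection{Outline of the proof}

We reprove the main results of~\cite{CLL15} for all $d,r\ge2$ and $e\ge1$.
These are the presentations and semidirect product decompositions
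(Theorem~\ref{thm:pres}) and the quasi-Garside structures
(Theorem~\ref{thm:garside}). In both proofs we work in a larger group,
containing an element $b$ which shifts the generators by conjugation.
The only outside result needed for the two theorems is the classical
presentation of the braid group of the punctured plane, recalled in
\S\ref{sec:prelim}.

In \S\ref{sec:pres}, adjoining $b$ reduces each infinite family of relations
to a single relation of type $\mathbf B_r$. No induction is needed.

In \S\ref{sec:garside}, we write the length of a monomial matrix as a sum over
pairs of rows. The sum is unchanged when the matrix is multiplied by $b$ on
either side. The matrix of the Garside element is a scalar times a power of $b$,
so one line shows that its prefixes and suffixes coincide. The same formula
reduces the lattice property to a statement about two descents in a sequence of
integers.

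The interval used in \S\ref{sec:garside} is Neaime's, and
Lemmas~\ref{lem:P} and~\ref{lem:pair} have counterparts in his papers.
Our contribution there is to replace normal forms by formula~\eqref{eq:length},
which is adapted from the familiar length formulas for signed and coloured
permutations~\cite{BB05,Bag04}. The passage from the interval to the monoid is
standard. We credit its steps in \S\ref{sssec:monoid} and prove them in full.

\smallskip
\emph{Notations.} \
Throughout, $d,r\ge2$ and $e\ge1$. We put $T=\{t_i\mid i\in\Z\}$ and
$S=\{s_3,\ldots,s_r\}$, and call the elements of $T\cup S$ \emph{letters}.
The \emph{braid relations} among generators $s_j$ are $s_js_ks_j=s_ks_js_k$ for
$|j-k|=1$ and $s_js_k=s_ks_j$ for $|j-k|>1$. Relations involving $s_3$ are
omitted when $r=2$. We write $C_n$ for a cyclic group of order $n\le\infty$.

\section{Preliminary material}
\label{sec:prelim}

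\subsection{The braid group of type $\mathbf B_r$ and monomial matrices}
\label{ssec:typeB}

Let $B(\mathbf B_r)$ be the fundamental group of the space of $r$-element
subsets of $\C\setminus\{0\}$, based at a set of positive real numbers.
Let $b$ carry the smallest point once around $0$, and let $s_j$ be the half twist
of the $(j-1)$-st and $j$-th points. The following presentation of
$B(\mathbf B_r)$ is classical~\cite{Bri71}; see also~\cite[\S4]{All02}.
\begin{itemize}
\item Generators: $b,s_2,\ldots,s_r$;
\item Relations: the braid relations among $s_2,\ldots,s_r$, and\\
$bs_2bs_2=s_2bs_2b$, \quad $bs_j=s_jb$ \ for $3\le j\le r$.
\end{itemize}
The \emph{winding number} $\wn\colon B(\mathbf B_r)\to\Z$ is the homomorphism
with $\wn(b)=1$ and $\wn(s_j)=0$.

For $2\le n<\infty$ let $\xi=\exp(2\pi\sqrt{-1}/n)$, and for $n=\infty$ let $\xi$
be transcendental. Then $G(n,1,r)$ is the group of monomial matrices whose
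nonzero entries are powers of $\xi$, and $G(n,n,r)$ is the subgroup in which
these entries have product $1$. There is an epimorphism
\begin{equation}\label{eq:matrices}
B(\mathbf B_r)\to G(n,1,r),\qquad
b\mapsto\Diag(\xi,1,\ldots,1),\qquad
s_j\mapsto\text{the matrix of }(j-1\ \ j).
\end{equation}

It is well known that this map amounts to imposing $s_j^2=1$ for all $j$ and,
for finite $n$, $b^n=1$. Indeed, under these relations the $s_j$ generate the
symmetric group, and $b$ commutes with the stabilizer of $1$. So $b$ has
conjugates $b_1=b,\ b_2=s_2bs_2,\ldots,b_r$, which are permuted in the natural
way. Since $b_1$ and $b_2$ commute, they all do. Every element then has the form
$b_1^{a_1}\cdots b_r^{a_r}\sigma$ with $\sigma$ a permutation, and is determined
by its matrix.

\subsection{The braid group $B(de,e,r)$ as a subgroup}

\begin{lemma}[{\cite[Proposition 3.8]{BMR98}}]\label{lem:cover}
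$B(de,e,r)\cong\wn^{-1}(e\Z)$.
\end{lemma}

\begin{proof}
Let $n=de$. As $d\ge2$, the groups $G(de,e,r)$ and $G(n,1,r)$ have the same
reflecting hyperplanes. Their complement $Y$ consists of the points
$(y_1,\ldots,y_r)$ for which $y_1^n,\ldots,y_r^n$ are distinct and nonzero.
The group $G(n,1,r)$ acts freely on $Y$, with quotient map
$(y_1,\ldots,y_r)\mapsto\{y_1^n,\ldots,y_r^n\}$. Lifting $b$ and $s_j$ at a point
with $0<y_1<\cdots<y_r$ shows that the monodromy of this covering
is~\eqref{eq:matrices}. Hence the fundamental group of the intermediate covering
$Y/G(de,e,r)$ is the preimage of $G(de,e,r)$ in $B(\mathbf B_r)$.
The nonzero entries of the matrix of $g$ have product $\xi^{\wn(g)}$, which is a
$d$-th root of unity exactly when $e$ divides $\wn(g)$.
\end{proof}

\section{Presentations for $B(de,e,r)$ and $G(de,e,r)$}
\label{sec:pres}

\subsection{The Corran-Lee-Lee presentation}

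Let $B(\infty,\infty,r)$ be the group, and $B^+(\infty,\infty,r)$ the monoid,
defined as follows.
\begin{itemize}
\item Generators: $T\cup S$;
\item Relations: the braid relations among $s_3,\ldots,s_r$, and\\
$\begin{array}{lll}
(Q_1) & t_it_{i-1}=t_jt_{j-1} & (i,j\in\Z),\\
(Q_2) & s_3t_is_3=t_is_3t_i & (i\in\Z),\\
(Q_3) & s_jt_i=t_is_j & (i\in\Z,\ 4\le j\le r).
\end{array}$
\end{itemize}
Both have an automorphism $\tau$ with $\tau(t_i)=t_{i+1}$ and $\tau(s_j)=s_j$.
Remark~\ref{rem:shi} shows that this definition of the group agrees with the one
in~\cite{CLL15}.

\begin{theorem}[\cite{CLL15}]\label{thm:pres}
Let $d,r\ge2$ and $e\ge1$.
\begin{enumerate}
\item[(i)] The group $B(de,e,r)$ is presented by adding to the above a generator
$z$ and the relations\\
$\begin{array}{lll}
(Q_4) & zt_i=t_{i-e}z & (i\in\Z),\\
(Q_5) & zs_j=s_jz & (3\le j\le r).
\end{array}$\\
In particular, $B(de,e,r)\cong C_\infty\ltimes B(\infty,\infty,r)$, where
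$C_\infty=\langle z\rangle$.

\item[(ii)] Imposing also $z^d=1$ and $x^2=1$ for every letter $x$ presents
$G(de,e,r)\cong C_d\ltimes G(de,de,r)$. Imposing the relations $x^2=1$ on
$B(\infty,\infty,r)$ presents $G(\infty,\infty,r)$.
In both cases the generators become reflections.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:pres}}

Write $K=B(\infty,\infty,r)$.

(i)\ \ Form $\langle b\rangle\ltimes K$, where $b$ has infinite order and
$b^{-1}gb=\tau(g)$ for $g\in K$. Its relations are those of $K$, together with
$bs_j=s_jb$ for $j\ge3$ and $t_i=b^{-i}t_0b^i$.
Put $s_2=t_0$ and eliminate the other $t_i$.
The relations $(Q_2)$ and $(Q_3)$ are conjugates of their instances with $i=0$,
which are the braid relations involving $s_2$.
The family $(Q_1)$ is equivalent to the relations $t_{i+1}t_i=t_it_{i-1}$,
and these are conjugates of $t_1t_0=t_0t_{-1}$. This last relation reads
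$$
b^{-1}s_2bs_2=s_2bs_2b^{-1},\qquad\text{that is,}\qquad s_2bs_2b=bs_2bs_2.
$$
Therefore $\langle b\rangle\ltimes K=B(\mathbf B_r)$ and $K=\ker(\wn)$.
By Lemma~\ref{lem:cover}, $B(de,e,r)\cong\langle b^e\rangle\ltimes K$.
The action of $z=b^e$ on $K$ is given by $(Q_4)$ and $(Q_5)$, which proves (i).

(ii)\ \ Let $K_n$ be the quotient of $K$ by the relations $x^2=1$ and, for finite
$n$, $t_{i+n}=t_i$. Imposing the relations of \S\ref{ssec:typeB} on
$B(\mathbf B_r)=\langle b\rangle\ltimes K$ gives $G(n,1,r)=C_n\ltimes K_n$.
The projection to $C_n$ records the product of the nonzero entries. Hence
$$
G(n,n,r)=K_n\quad(n\le\infty),\qquad
G(de,e,r)=\langle b^e\rangle\ltimes K_{de}=C_d\ltimes K_{de}.
$$
These are the required presentations, since $t_{i+de}=t_i$ follows from $(Q_4)$
and $z^d=1$. The matrices of $b^e$ (for $n=de$), $b^{-i}s_2b^i$ and $s_j$ are
reflections. \qed

\begin{remark}\label{rem:shi}
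The group $K$ has two other descriptions, neither of which is used below.
Being $\ker(\wn)$, it is the Artin group of type
$\widetilde{\mathbf A}_{r-1}$~\cite{KP02}; for $r=2$ it is free on $t_0,t_1$.

In~\cite{CLL15}, following Shi~\cite{Shi02}, the group is defined on
$\{t_0,t_1\}\cup S$. The relations are the braid relations, $(Q_2)$ and $(Q_3)$
for $i=0,1$, and $cu=uc$, where $u=t_1t_0$ and $c=s_3us_3$. To compare, define the
remaining $t_i$ by $(Q_1)$. Then $(Q_3)$ holds for all $i$, and
$$
ct_i=s_3t_{i+1}(t_is_3t_i),\qquad t_{i+1}c=(t_{i+1}s_3t_{i+1})t_is_3.
$$
Comparing both with $s_3t_{i+1}s_3t_is_3$, we see that any two of the following
imply the third: $(Q_2)$ for $i$; $(Q_2)$ for $i+1$; $ct_ic^{-1}=t_{i+1}$.
In $K$, conjugation by $c$ therefore shifts every $t_i$, and so fixes $u$.
In Shi's group it fixes $u$ and sends $t_0$ to $t_1$. It thus shifts every $t_i$,
and $(Q_2)$ spreads to all $i$.
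\end{remark}

\section{Garside structures from an inversion formula}
\label{sec:garside}

\begin{definition}
A monoid is \emph{quasi-Garside} with \emph{Garside element} $\Delta$ if
\begin{enumerate}
\item the factorizations of each element into nontrivial factors have bounded
length;
\item it is cancellative on both sides;
\item left divisibility and right divisibility are lattice orders;
\item $\Delta$ has the same left and right divisors, and they generate the monoid.
\end{enumerate}
\end{definition}

The group of fractions of such a monoid is the group with the same presentation.
Let $B^+(de,e,r)$ be the monoid presented as in Theorem~\ref{thm:pres}(i), and let
$$
\Lambda=(s_rs_{r-1}\cdots s_3\,t_1t_0)^{r-1}.
$$

\begin{theorem}[\cite{CLL15}]\label{thm:garside}
The monoids $B^+(\infty,\infty,r)$ and $B^+(de,e,r)$ are quasi-Garside,
with Garside elements $\Lambda$ and $z\Lambda$ respectively.
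\end{theorem}

We prove the theorem in \S\ref{ssec:proof}, after three lemmas about matrices.

\subsection{The length of a monomial matrix}

Here and in \S\ref{ssec:interval}, $b$, $s_j$ and $t_i=b^{-i}s_2b^i$ denote the
matrices in $G(\infty,1,r)$ given by~\eqref{eq:matrices}.
The letters are involutions in $W=G(\infty,\infty,r)$.

Let $w\in G(\infty,1,r)$, and let the nonzero entry of its $k$-th row be
$\xi^{a_k}$, in column $\pi_k$. Define
\begin{equation}\label{eq:length}
\ell(w)=\sum_{j<k}\ell_{jk}(w),\qquad
\ell_{jk}(w)=\begin{cases}
1&\text{if }\pi_j>\pi_k,\\
0&\text{if }\pi_j<\pi_k\text{ and }a_k=0,\\
2&\text{if }\pi_j<\pi_k\text{ and }a_k\ne0.
\end{cases}
\end{equation}
The \emph{signed sequence} $(v_1,\ldots,v_r)$ of $w$ is given by $v_k=\pi_k$ if
$a_k=0$ and $v_k=-\pi_k$ otherwise. Left multiplication by $s_j$ exchanges rows
$j-1$ and $j$, hence exchanges $v_{j-1}$ and $v_j$.

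\begin{lemma}\label{lem:length}
Let $w\in G(\infty,1,r)$ and $2\le j\le r$.
\begin{enumerate}
\item[(i)] $\ell(bw)=\ell(w)=\ell(wb)$.
\item[(ii)] $\ell(s_jw)=\ell(w)-1$ if $v_{j-1}>v_j$, and
$\ell(s_jw)=\ell(w)+1$ otherwise.
\item[(iii)] If $w\in W$, then $\ell(w)$ is the least number of letters with
product $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ Formula~\eqref{eq:length} uses neither the exponent in the first row nor
the exponent in the first column.

(ii)\ \ Only the contribution of the two exchanged rows can change.
By the symmetry between $w$ and $s_jw$, we may assume $\pi_{j-1}<\pi_j$.
This pair then contributes $1$ to $\ell(s_jw)$. To $\ell(w)$ it contributes $0$
if $v_j=\pi_j>v_{j-1}$, and $2$ if $v_j=-\pi_j<v_{j-1}$.

(iii)\ \ We have $\ell(1)=0$, and by (i) and (ii) left multiplication by a letter
changes $\ell$ by $\pm1$. So it suffices to show that $w=1$ if no letter lowers
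$\ell(w)$. Take $i=-a_1$. The matrices $b^{-i}s_jb^i$ for $2\le j\le r$ are the
letters $t_i,s_3,\ldots,s_r$, so no $s_j$ lowers $\ell(b^iw)$.
The signed sequence of $b^iw$ is therefore increasing, and its first term is
positive. Hence $b^iw=1$, and $w\in W$ forces $i=0$.
\end{proof}

\subsection{The interval below $\lambda$}
\label{ssec:interval}

A word in the letters is \emph{reduced} if it is a shortest word for its product
in $W$. For $p,q\in W$ with $\ell(pq)=\ell(p)+\ell(q)$, we call $p$ a
\emph{prefix} and $q$ a \emph{suffix} of $pq$, and write $p\le pq$.
Being a prefix and being a suffix are partial orders on $W$. Put
$$
\lambda=\xi\, b^{-r}=\Diag(\xi^{1-r},\xi,\ldots,\xi),\qquad
P=\{w\in W\mid w\le\lambda\}.
$$
Every $\ell_{jk}(\lambda)$ equals $2$, so $\ell(\lambda)=r(r-1)$.

\begin{lemma}\label{lem:P}
The set $P$ is also the set of suffixes of $\lambda$. A matrix $w\in W$ lies in
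$P$ if and only if $a_k\in\{0,1\}$ whenever $j<k$ and $\pi_j<\pi_k$.
\end{lemma}

\begin{proof}
Since the letters are involutions, inversion preserves $\ell$ on $W$.
By Lemma~\ref{lem:length}(i),
$$
\ell(w^{-1}\lambda)=\ell(\lambda^{-1}w)=\ell(\xi^{-1}w)
=\ell(w\lambda^{-1})=\ell(\lambda w^{-1}).
$$
So being a prefix and being a suffix of $\lambda$ both mean that
$\ell(w)+\ell(\xi^{-1}w)=r(r-1)$. The sum $\ell_{jk}(w)+\ell_{jk}(\xi^{-1}w)$
equals $4$ if $\pi_j<\pi_k$ and $a_k\notin\{0,1\}$, and equals $2$ in every other
case.
\end{proof}

In particular, $P$ contains all letters and is closed under taking prefixes and
suffixes. We write $p\vee q$ for the least upper bound of $p$ and $q$ in
$(P,\le)$, when it exists. Observe that for distinct letters $x,y$, exactly one
defining relation of $B^+(\infty,\infty,r)$ has the form $x\cdots=y\cdots$,
and that every nontrivial defining relation arises in this way.

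\begin{lemma}\label{lem:pair}
Let $x\ne y$ be letters, and let $w\in P$ satisfy $x\le w$ and $y\le w$.
Then the two sides of the relation $x\cdots=y\cdots$ are reduced words for a
prefix of $w$.
\end{lemma}

\begin{proof}
Suppose first that $x,y\in T$. If $\pi_1>\pi_2$, then Lemma~\ref{lem:length},
applied to $b^iw$, shows that $t_i\le w$ only for $i=-a_1$.
So $\pi_1<\pi_2$, and the same lemma gives $a_2\ne0$.
By Lemma~\ref{lem:P}, $a_2=1$. Both sides of the relation represent
$$
u=t_1t_0=\Diag(\xi^{-1},\xi,1,\ldots,1).
$$
Passing from $w$ to $u^{-1}w$ lowers $\ell_{12}$ from $2$ to $0$ and changes no
other term. Thus $\ell(u^{-1}w)=\ell(w)-2$, as required.

Otherwise $x=b^{-i}s_jb^i$ and $y=b^{-i}s_kb^i$ for some $i$ and some distinct
$j,k\ge2$. The signed sequence of $b^iw$ then has $v_{j-1}>v_j$ and $v_{k-1}>v_k$.
These are either two disjoint decreasing pairs or one decreasing triple.
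Each side of the braid relation between $s_j$ and $s_k$ sorts them, exchanging a
decreasing pair at every step. By Lemma~\ref{lem:length}, every step lowers
$\ell$ by $1$.
\end{proof}

Since the lemma applies to $w=\lambda$, the element represented by the relation
lies in $P$. It is therefore $x\vee y$.

\subsection{Proof of Theorem~\ref{thm:garside}}
\label{ssec:proof}

Both presentations are homogeneous, so condition (1) holds.

\subsubsection{The monoid $M=B^+(\infty,\infty,r)$}
\label{sssec:monoid}

The following three claims are formal consequences of Lemmas~\ref{lem:P}
and~\ref{lem:pair}. The first is proved like Matsumoto's theorem for Coxeter
groups, and the second like~\cite[Lemma 2.1]{BEZ90}. The third is a case of
Michel's theorem on interval monoids (see~\cite[Th\'eor\`eme 5.4]{Dig06}),
which we prove with Dehornoy's grids~\cite[Chapter II]{DDGKM15}.

\begin{claim}{Claim 1}
All reduced words for an element $w\in P$ are equal in $M$.
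\end{claim}

\begin{proof}[Proof of Claim 1]
By induction on $\ell(w)$, two reduced words for $w$ with the same first letter
are equal in $M$. Suppose that the first letters are $x\ne y$.
By Lemma~\ref{lem:pair}, we may append one and the same word to both sides of the
relation $x\cdots=y\cdots$ to get reduced words for $w$.
These begin with $x$ and $y$, and are equal in $M$.
\end{proof}

We may thus regard $P$ as a subset of $M$. Then $M$ is presented by the
generators $P$ and the following two moves on words over $P$:
\begin{itemize}
\item delete a factor $1$;
\item merge adjacent factors $q,q'$ into $qq'$, provided that $q\le qq'\in P$.
\end{itemize}
Indeed, these moves are valid in $M$ by Claim 1. They reduce each reduced word
for an element of $P$ to that element, so by Lemma~\ref{lem:pair} they imply the
defining relations of $M$.

For $c\in P$, the map $q\mapsto cq$ is an order isomorphism from
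$\{q\in P\mid q\le c^{-1}\lambda\}$ onto $\{w\in P\mid c\le w\}$. Consequently
\begin{equation}\label{eq:translate}
cq\vee cq'=c(q\vee q')\qquad
\text{if $q,q'\le c^{-1}\lambda$ and $q\vee q'$ exists.}
\end{equation}

\begin{claim}{Claim 2}
The element $p\vee q$ exists for all $p,q\in P$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Use downward induction on the length of a common prefix $c$ of $p$ and $q$.
There is nothing to prove if $c=p$ or $c=q$. Otherwise choose letters $x,y$,
possibly equal, with $c<cx\le p$ and $c<cy\le q$. Then $m=cx\vee cy$ exists by
Lemma~\ref{lem:pair} and~\eqref{eq:translate}. The induction hypothesis for $cx$
gives $p\vee m$, and that for $cy$ gives $(p\vee m)\vee q$.
This is $p\vee q$, since every upper bound of $p$ and $q$ lies above $m$.
\end{proof}

\begin{claim}{Claim 3}
$M$ is left-cancellative, and any two elements have a least common right multiple.
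\end{claim}

\begin{proof}[Proof of Claim 3]
For $p,q\in P$, put $p\bs q=p^{-1}(p\vee q)\in P$. The \emph{tile}
$$
\xymatrix{
\bullet\ar[r]^{q}\ar[d]_{p}&\bullet\ar[d]^{q\bs p}\\
\bullet\ar[r]_{p\bs q}&\bullet}
$$
commutes in $M$. Given words $U,V$ over $P$, there is a unique tiled rectangle
with left side $U$ and top $V$. Denote its bottom by $U\bs V$.
By symmetry, its right side is $V\bs U$.

We check that a move on $V$ changes neither of these as an element of $M$.
Deleting a factor $1$ deletes a column with bottom $1$ and equal vertical sides.
For a merge, consider adjacent tiles with tops $q,q'$, where $q\le qq'\in P$.
Let their vertical sides be $p$, $p'=q\bs p$ and $p''=q'\bs p'$.
By~\eqref{eq:translate},
$$
p\vee qq'=(p\vee q)\vee qq'=qp'\vee qq'=q(p'\vee q').
$$
This element equals both $qq'p''$ and $p\,(p\bs q)(p'\bs q')$.
So the single tile with left side $p$ and top $qq'$ has right side $p''$ and
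bottom $(p\bs q)(p'\bs q')$. This bottom has $p\bs q$ as a prefix, because
$p\vee q\le p\vee qq'$. Thus a merge at the top of a row produces a merge at its
bottom and no other change, and we can continue down the rectangle.

The same holds for moves on $U$. Hence $f\bs g$ is well defined for $f,g\in M$,
and
$$
f(f\bs g)=g(g\bs f),\qquad (fh)\bs g=h\bs(f\bs g),\qquad
f\bs(fg)=g,\qquad (fg)\bs f=1.
$$
The first identity holds because tiles commute, and the second by stacking
rectangles. The last two follow from $p\bs p=p\bs1=1$ and $1\bs p=p$.

The third identity gives left cancellativity. The first shows that $f(f\bs g)$
is a common right multiple of $f$ and $g$. If $fh$ is another, then
$h\bs(f\bs g)=(fh)\bs g=1$, so $f\bs g$ left-divides $h$ by the first identity.
Thus $f(f\bs g)$ is the least one.
\end{proof}

The common left divisors of two elements have bounded length and are closed under
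least common right multiples, so one of them is greatest. Hence left divisibility
is a lattice order. As in~\cite{CP11}, reading words backwards and replacing each
$t_i$ by $t_{-i}$ preserves the relations. This anti-automorphism of $M$ gives the
right-hand versions, so (2) and (3) hold.

The matrix $s_r\cdots s_3$ permutes the coordinates $2,\ldots,r$ cyclically, and
$t_1t_0=\Diag(\xi^{-1},\xi,1,\ldots,1)$. So the matrix of $\Lambda$ is $\lambda$.
Since $\Lambda$ has $r(r-1)=\ell(\lambda)$ letters, Claim 1 shows that the words
representing $\Lambda$ in $M$ are exactly the reduced words for $\lambda$.
By Lemma~\ref{lem:P}, the left divisors and the right divisors of $\Lambda$ both
form the set $P$, which contains the letters. This proves (4).

\subsubsection{The monoid $B^+(de,e,r)$}

The relations $(Q_4)$ and $(Q_5)$ say that $zf=\tau^{-e}(f)z$ for $f\in M$.
So $B^+(de,e,r)$ is the semidirect product of $\{z^k\mid k\ge0\}$ and $M$.
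Since $\tau$ is an automorphism, this monoid is cancellative, and each element has
a unique expression of each of the forms $fz^k$ and $z^kf$.

Now $fz^k$ left-divides $gz^l$ exactly when $f$ left-divides $g$ and $k\le l$.
Likewise $z^kf$ right-divides $z^lg$ exactly when $f$ right-divides $g$ and
$k\le l$. Both orders are therefore products of two lattices.
Finally, $\tau$ fixes $\Lambda$ by $(Q_1)$, and hence preserves $P$.
So $z\Lambda=\Lambda z$, and its set of left divisors $P\cup Pz$ equals its set of
right divisors $P\cup zP$. This set contains all the generators. \qed

\begin{remark}
For $e\ge2$, take $\xi$ to be a primitive $e$-th root of unity, and read the
exponents $a_k$ and the indices of the $t_i$ modulo $e$. The proof for $M$ then
goes through unchanged, and shows that the Corran-Picantin monoid for
$B(e,e,r)$~\cite{CP11} is Garside.
\end{remark}

\end{document}
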